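# A short proof that almost all orbits of generalized Collatz maps attain almost bounded values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Gonçalves, Greenfeld and Madrid, which extends Tao's theorem on Collatz orbits to a family of maps with parameters $p,q,r$. The two-dimensional renewal process in the original proof is replaced by one conditional expectation. The analysis of first-passage locations is replaced by conservation of mass for an explicit weight on the integers. The proof covers the whole family and gives the conclusion in natural density.

## 1. Introduction

Let $p,q\ge2$ be coprime integers with $q^{p-1}<p^p$. Let $r_1,\dots,r_{p-1}$ be integers such that each $qj+r_j$ is a positive multiple of $p$. Neither $p$ nor $q$ need be prime, and the $r_j$ may be negative. On $\mathbb N=\{1,2,\dots\}$ define

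$$
C(N)=\begin{cases}N/p,& p\mid N,\\ qN+r_j,& N\equiv j\not\equiv0\pmod p.\end{cases}
$$

For $p\nmid N$, let $\operatorname{Syr}(N)$ be $C(N)$ divided by the largest power of $p$ that divides it. Write $C_{\min}(N)=\min_{k\ge0}C^k(N)$, and similarly for other maps.

**Theorem A** ([GGM, Theorem 1.3]). *For every $\delta>0$ there is $B_\delta$ such that, for all large $x$,*

$$
\sum_{\substack{N\le x\\ C_{\min}(N)<B_\delta}}\frac1N>(1-\delta)\log x,
\qquad
\sum_{\substack{N\le x,\ p\nmid N\\ \operatorname{Syr}_{\min}(N)<B_\delta}}\frac1N>(1-\delta)\frac{p-1}{p}\log x .
$$

*If $h(N)\to\infty$, the sets $\{C_{\min}(N)>h(N)\}$ and $\{\operatorname{Syr}_{\min}(N)>h(N)\}$ have logarithmic density zero.*

We prove the following stronger form.

**Theorem B.** *For every $A>0$, uniformly in $B\ge2$ and $X\ge1$,*

$$
\#\{N\le X: C_{\min}(N)>B\}\ll_A X(\log B)^{-A}.
$$

*Deduction of Theorem A.* The minimum of a $C$-orbit is not divisible by $p$, so $\operatorname{Syr}_{\min}(N)=C_{\min}(N)$ when $p\nmid N$. By Theorem B and partial summation, the sum of $1/N$ over $N\le x$ with $C_{\min}(N)>B$ is $O((1+\log x)/\log B)$. Taking $B$ large and $B_\delta=B+1$ gives both inequalities. Also, for each $B$, all but finitely many $N$ with $C_{\min}(N)>h(N)$ have $C_{\min}(N)>B$. Hence these $N$ have natural, and so logarithmic, density zero. ∎

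### Previous results

For the classical map, $(p,q,r_1)=(2,3,1)$, Terras [Te] proved that $C_{\min}(N)<N$ for almost all $N$ in natural density. Korec [K] obtained the bound $N^\theta$ for $\theta>\log_43$, and Inselmann [I] for every $\theta>0$.

Tao [T] proved Theorem A for the classical map, and Gonçalves, Greenfeld and Madrid [GGM] extended his argument to the family above. Theirs is the only published proof of the full theorem that I know.

Several preprints appeared in 2026.

* For the classical map, Mazur [M] obtained natural density with a logarithmic time bound, and Nashida [N] obtained a power saving in $B$. Nashida also has a natural-density theorem, with a fixed-barrier estimate, for the general family. I know these works only through the account in [PT, §1], and cannot compare their proofs with the present one.
* Siegel and O'Dwyer [SO] present an argument over number rings that avoids Fourier decay. It retains first-passage stabilization and occupies more than forty pages. For our maps it assumes $(p-1)^2q^{p-1}<p^p$, which fails whenever $q>p\ge3$.

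### What is new

The contribution is the proof. No priority is claimed for the natural-density statement. The two long parts of the argument of [T] and [GGM] are removed.

1. **No triangles or renewal process** (§3 replaces [GGM, §§6–7]). Those proofs take absolute values after each pair of steps. They gain nothing while the frequency stays near zero, and only a constant factor when it leaves, so they must control many such excursions. We sum over a whole excursion before taking absolute values. An excursion of length $k$ then gains a factor $k^{-1/2}+o(1)$, and one excursion suffices.

2. **No first-passage distributions** (§§5–6 replace [GGM, §§3–4] and the iteration over scales in [T, §3]). We construct one weight on $\mathbb N$ whose total failure of invariance is finite. A set of orbits that never descend to $B$ can carry only as much downward flow as this failure permits.

The coding in Lemma 1 goes back to Terras. The random variable $Y$, the statements of Propositions 4 and 5, and the aim of finding an approximately invariant measure come from Tao, as adapted in [GGM]. So do the two-step comparison in Lemma 2, the use of a weighted maximum, and the separation and Parseval argument, which §4 shortens. The integer $D$ in §3 is closely related to the coalescence obstruction in [PT].

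We use no result from these papers. The only tools quoted are Parseval's identity and the inequalities of Markov, Cauchy–Schwarz and Hoeffding.

**Notation.** Put $e(t)=e^{2\pi it}$ and $\mathbb E[Z;G]=\mathbb E[Z\mathbf 1_G]$. Estimates containing $A$ hold for every $A>0$. Implied constants may depend on $p,q,r$ and $A$.

## 2. The random model

Put $q_0=1$, $r_0=0$, and $q_j=q$ for $1\le j<p$. Define

$$
\phi_j(x)=\frac{q_jx+r_j}{p},\qquad T(N)=\phi_{N\bmod p}(N).
$$

Then $T$ maps $\mathbb N$ to itself. Its orbits omit from the $C$-orbits only terms of the form $pT(N)$, so $T_{\min}=C_{\min}$.

Let $J_1,J_2,\dots$ be independent and uniform on $\{0,\dots,p-1\}$. Let $S_k$ be the number of nonzero letters in the word $(J_1,\dots,J_k)$. Then

$$
\phi_{J_1}\circ\dots\circ\phi_{J_k}(x)=\frac{q^{S_k}}{p^k}\,x+Y_k,
\qquad
Y_k=\sum_{i=1}^k\frac{q^{S_{i-1}}}{p^{i}}\,r_{J_i}.
\tag{1}
$$

Put $U_k=p^kY_k$, which is an integer.

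The *word of $N$* of length $k$ is $(T^{k-1}N,\dots,TN,N)\bmod p$. For this word, (1) evaluated at $N$ equals $T^kN$.

**Lemma 1.** *Each word of length $k$ is the word of exactly one residue class modulo $p^k$. The pair $(S_k,U_k)$ determines the word.*

*Proof.* Let $x\in\mathbb Z[1/p]$. Since $p$ and $q$ are coprime, $\phi_j(x)$ is an integer if and only if $x$ is an integer congruent to $j$ modulo $p$. Hence $N$ has a given word if and only if (1) is an integer at $x=N$, that is, $q^{S_k}N+U_k\equiv0\pmod{p^k}$. This defines one residue class. The class depends only on $(S_k,U_k)$, and it determines the word. ∎

### Real size

The hypothesis $q^{p-1}<p^p$ says that $\mathbb E\log(q_{J_1}/p)<0$. We can therefore fix $\sigma\in(0,1)$ with $\lambda:=\mathbb E(q_{J_1}/p)^\sigma<1$. Independence and the subadditivity of $t\mapsto t^\sigma$ give

$$
\mathbb E\,(q^{S_k}p^{-k})^\sigma=\lambda^k,
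\qquad
\mathbb E|Y_k|^\sigma\ll\sum_{i\ge0}\lambda^i\ll1.
\tag{2}
$$

Let $K=K(n)$ be the least integer with $p^K\ge q^n$. If $S_K>(1-c)n$, then $q^{S_K}p^{-K}>q^{-cn}/p$. By Markov's inequality this has probability at most $(pq^{cn})^\sigma\lambda^K$. Since $K\ge n\log_pq$, we can fix $c\in(0,1)$ so small that

$$
\mathbb P\big(S_{K(n)}>(1-c)n\big)\ll e^{-cn}.
\tag{3}
$$

### The $q$-adic limit

In $\mathbb Z_q=\varprojlim\mathbb Z/q^n\mathbb Z$ the number $p$ is invertible. Almost surely $S_k\to\infty$, so $Y_k$ converges in $\mathbb Z_q$ to a random variable $Y$. For every $k$,

$$
Y=Y_k+q^{S_k}p^{-k}Y',
\tag{4}
$$

where $Y'$ has the law of $Y$ and is independent of $J_1,\dots,J_k$.

A *frequency* is an element $\xi$ of $\mathbb Z[1/q]/\mathbb Z$. Its *level* $\ell(\xi)$ is the least $n\ge0$ with $q^n\xi=0$. We write $p^{-k}\xi$ for the unique frequency $\theta$ with $p^k\theta=\xi$. Thus

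$$
\ell(q^sp^{-k}\xi)=\max(\ell(\xi)-s,0).
$$

For $y\in\mathbb Z_q$ put $\langle\xi,y\rangle=e(\xi y_0)$, where $y_0$ is any integer congruent to $y$ modulo $q^{\ell(\xi)}$. In particular, $\langle\xi,Y_k\rangle=e(\theta U_k)$ with $\theta=p^{-k}\xi$.

Let $\Phi(\xi)=\mathbb E\langle\xi,Y\rangle$. By (4),

$$
\Phi(\xi)=\sum_{s=0}^k\mathbb E\big[\langle\xi,Y_k\rangle;\,S_k=s\big]\;\Phi(q^sp^{-k}\xi).
\tag{5}
$$

## 3. Fourier decay

We measure the cancellation in (5) by

$$
\rho_k(\xi)=\sum_{s=0}^k\Big|\mathbb E\big[\langle\xi,Y_k\rangle;\,S_k=s\big]\Big|\le1.
$$

Let $D$ be the greatest common divisor of all the numbers $r_j-r_1$ and $pr_j-r_1$, for $1\le j<p$. It divides $(p-1)r_1$, and $r_1\equiv-q\pmod p$. So $D$ is a positive integer coprime to $p$. For the classical map, $D=1$.

The next two lemmas show that cancellation occurs either within two steps or at one specified later time.

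**Lemma 2.** *If $\rho_2(\xi)\to1$ along a sequence of frequencies, then $Dp^{-2}\xi\to0$ in $\mathbb R/\mathbb Z$.*

*Proof.* Put $\theta=p^{-2}\xi$. Given $S_2=1$, the integer $U_2$ is uniform on the list $r_j,\ pr_j$ $(1\le j<p)$. So the average of the unit complex numbers $e(\theta r_j),\ e(\theta pr_j)$ has modulus tending to $1$. Their ratios to $e(\theta r_1)$ must then tend to $1$. Since $D$ is an integer combination of the numbers $r_j-r_1$ and $pr_j-r_1$, we get $e(D\theta)\to1$. ∎

**Lemma 3.** *Suppose that $D\xi\equiv x\pmod1$, where $x=a/q^n$ and $a$ is a nonzero integer. Let $k$ be the least positive integer with $p^k\nmid a$. Then*

$$
\rho_k(\xi)\le k^{-1/2}+O(|x|^\sigma).
$$

*Proof.* Let $\theta\in\mathbb Z[1/q]$ represent $p^{-k}\xi$, and put $u=pD\theta-x/p^{k-1}$. Then $u\in\mathbb Z[1/q]$ and $p^{k-1}u\in\mathbb Z$, so $u$ is an integer. Moreover $p\nmid u$, because $x/p^k\notin\mathbb Z[1/q]$.

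Write $u=vD+v'p$ with integers $v,v'$. Then $p\nmid v$ and $\theta=x/(Dp^k)+v'/D+v/p$. Hence

$$
\langle\xi,Y_k\rangle=e(\theta U_k)=e(xY_k/D)\cdot e(v'U_k/D)\cdot e(vU_k/p),
$$

where $xY_k/D$ is an ordinary real number. We take the three factors in turn.

*The first factor is close to $1$.* By (2) and the bound $|e(t)-1|\ll|t|^\sigma$, replacing it by $1$ changes $\rho_k(\xi)$ by $O(|x|^\sigma)$.

*The second factor depends only on $S_k$.* Indeed, $p^ir_j\equiv r_1\pmod D$ for all $i\ge0$ and $j\ne0$. So (1) gives $U_k\equiv r_1\sum_{0\le t<S_k}q^t\pmod D$. This factor therefore disappears under the absolute values in $\rho_k$.

*The third factor cancels.* Modulo $p$ we have $U_k\equiv q^{S_{k-1}}r_{J_k}\equiv-q^{S_k}J_k$. Given $S_k=s$, the letter $J_k$ is zero with probability $1-s/k$, and is otherwise uniform on $\{1,\dots,p-1\}$. Since $p\nmid vq^s$, we have $\sum_{j=1}^{p-1}e(-vq^sj/p)=-1$. Thus

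$$
\mathbb E\big[e(vU_k/p)\mid S_k=s\big]=1-\frac sk-\frac{s}{k(p-1)}=1-\frac{s}{\mathbb ES_k}.
$$

It follows that $\rho_k(\xi)\le\mathbb E|1-S_k/\mathbb ES_k|+O(|x|^\sigma)$. As $S_k$ is binomial, the first term is at most $\sqrt{\operatorname{Var}S_k}\,/\,\mathbb ES_k=((p-1)k)^{-1/2}$. ∎

**Proposition 4.** $|\Phi(\xi)|\ll(1+\ell(\xi))^{-A}$.

*Proof.* Suppose that $Q(\xi)=(1+\ell(\xi))^A|\Phi(\xi)|$ is unbounded. Each level contains finitely many frequencies. So there is a sequence of frequencies $\xi$, with levels $n\to\infty$, such that $Q(\xi)>0$ and $Q(\eta)\le Q(\xi)$ whenever $\ell(\eta)\le n$. For these $\xi$ and every $k$, (5) gives

$$
1\le\sum_{s=0}^k\Big|\mathbb E\big[\langle\xi,Y_k\rangle;\,S_k=s\big]\Big|
\left(\frac{1+n}{1+\max(n-s,0)}\right)^A.
$$

This has two consequences along the sequence.

* **(i)** For each fixed $k$, we have $\rho_k(\xi)\to1$, because the last factor tends to $1$.
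* **(ii)** Uniformly for $k\le K(n)$, we have $\rho_k(\xi)\ge c^A-o(1)$. Indeed, the last factor is at most $c^{-A}$ when $s\le(1-c)n$. The other terms total $O(n^Ae^{-cn})$, by (3) and $S_k\le S_{K(n)}$.

By (i) and Lemma 2, $Dp^{-2}\xi\equiv b/q^n\pmod 1$ for integers $b$ with $b/q^n\to0$. Only finitely many frequencies are annihilated by $D$, so $b\ne0$ for large $n$.

Apply Lemma 3 with $a=p^2b$. It gives an integer $k\ge3$, depending on $\xi$, with

$$
\rho_k(\xi)\le k^{-1/2}+o(1).
$$

For large $n$ we have $p^{k-1}\le|a|<q^n$, so $k\le K(n)$. Pass to a subsequence on which $k$ is constant or tends to infinity. The first case contradicts (i), and the second contradicts (ii). ∎

## 4. The densities of $Y$

For $n\ge0$ and $M\in\mathbb Z$, put

$$
f_n(M)=q^n\,\mathbb P(Y\equiv M\bmod q^n).
$$

Norms of periodic functions are taken with respect to the average over a period. Thus $\|f_n\|_1=1$ and $0\le f_n\le q^n$.

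**Proposition 5.** $\|f_n-f_m\|_1\ll(1+m)^{-A}$ *for $n\ge m\ge0$.*

*Proof.* Since $A$ is arbitrary, it suffices by telescoping to prove $\|f_n-f_{n-1}\|_1\ll n^{-A}$ for $n\ge1$. For an event $G$, put

$$
\begin{aligned}
\Delta_G(M)&=q^n\,\mathbb P(G,\ Y\equiv M\bmod q^n)-q^{n-1}\,\mathbb P(G,\ Y\equiv M\bmod q^{n-1})\\
&=\sum_{\ell(\xi)=n}\mathbb E\big[\langle\xi,Y\rangle;G\big]\,e(-\xi M).
\end{aligned}
$$

This is additive in $G$, equals $f_n-f_{n-1}$ for the sure event, and satisfies $\|\Delta_G\|_1\le2\mathbb P(G)$.

Let $K=K(n)$ and $H=n^{A/\sigma}$. Consider the disjoint events

$$
G_s=\{S_K=s,\ |Y_K|\le H\},\qquad 0\le s\le(1-c)n.
$$

By (2) and (3), the complement of their union has probability $O(n^{-A})$. It remains to bound each $\Delta_{G_s}$.

On $G_s$, the integer $U_K$ has absolute value at most $Hp^K$, and it determines the word by Lemma 1. A residue class modulo $q^n$ contains at most $3Hp^K/q^n$ such integers, and each word has probability $p^{-K}$. So $\mathbb P(G_s,\ Y_K\equiv y\bmod q^n)\le3Hq^{-n}$ for every $y$. By Parseval,

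$$
\sum_{\ell(\xi)\le n}\Big|\mathbb E\big[\langle\xi,Y_K\rangle;G_s\big]\Big|^2
=q^n\sum_{y\bmod q^n}\mathbb P(G_s,\ Y_K\equiv y\bmod q^n)^2\le3H.
$$

By (4),

$$
\mathbb E\big[\langle\xi,Y\rangle;G_s\big]=\mathbb E\big[\langle\xi,Y_K\rangle;G_s\big]\,\Phi(q^sp^{-K}\xi).
$$

When $\ell(\xi)=n$, the last frequency has level $n-s\ge cn$. Proposition 4 and Parseval now give, for every $A'>0$,

$$
\|\Delta_{G_s}\|_1\le\|\Delta_{G_s}\|_2\ll_{A'}H^{1/2}n^{-A'}.
$$

Take $A'=A+1+A/(2\sigma)$ and sum over the at most $n$ values of $s$. ∎

## 5. An almost invariant weight

Define a weight on $\mathbb N$ by

$$
w(N)=\frac{f_n(N)}{N}\qquad\text{for } q^n\le N<q^{n+1},
$$

and put $w(\mathcal F)=\sum_{N\in\mathcal F}w(N)$.

For a fixed constant $L\ge1$, write $N\asymp X$ for $X/L\le N\le LX$. If $m\ge1$ and $q^m\le LX$, then

$$
\sum_{N\asymp X}\frac{f_m(N)}N\ll_L1,
\qquad
\sum_{N\asymp X}\Big|w(N)-\frac{f_m(N)}N\Big|\ll_L m^{-A}.
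\tag{6}
$$

To see this, note that any $g$ of period at most $LX$ satisfies $\sum_{N\asymp X}|g(N)|/N\le2L^2\|g\|_1$. Taking $g=f_m$ gives the first bound. The range $N\asymp X$ meets $O_L(1)$ blocks $[q^n,q^{n+1})$, each with $q^n\le LX$ and $n\ge m-O_L(1)$. Taking $g=f_n-f_m$ for each of them and using Proposition 5 gives the second bound. Below, $L$ depends only on $p,q,r$.

**Lemma 6.** *For large $B$,*

$$
\varepsilon_B:=\sum_{M>B}\big|w(T^{-1}\{M\})-w(M)\big|\ll(\log B)^{-A}.
$$

*Proof.* Let $q^n\le M<q^{n+1}$ with $n$ large. The preimages of $M$ are those numbers $N_j=(pM-r_j)/q_j$ that are integers. Each satisfies $N_j\equiv j\pmod p$ and $N_j\asymp q^n$.

By (4) with $k=1$, the congruence $Y\equiv M\pmod{q^n}$ is equivalent to $q_{J_1}Y'\equiv pM-r_{J_1}\pmod{q^n}$. Therefore

$$
f_n(M)=\frac1p\,f_n(N_0)+\frac qp\sum_{j\ne0,\ N_j\in\mathbb Z}f_{n-1}(N_j).
$$

Dividing by $M$ gives

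$$
w(M)=\frac{f_n(N_0)}{N_0}+\sum_{j\ne0,\ N_j\in\mathbb Z}\big(1+O(q^{-n})\big)\frac{f_{n-1}(N_j)}{N_j}.
$$

Compare this term by term with $w(T^{-1}\{M\})=\sum_{N_j\in\mathbb Z}w(N_j)$. Different $M$ have disjoint sets of preimages. So (6), with $m=n$ and $m=n-1$, gives

$$
\sum_{q^n\le M<q^{n+1}}\big|w(T^{-1}\{M\})-w(M)\big|\ll n^{-A-1}+q^{-n}.
$$

Now sum over $n\ge\lfloor\log_qB\rfloor$. ∎

## 6. Proof of Theorem B

We may assume that $B$ is large. Put

$$
\mathcal E=\{N:T_{\min}(N)>B\},\qquad k=\lfloor\sqrt{\log B}\rfloor .
$$

Then $T(\mathcal E)\subset\mathcal E\subset(B,\infty)$. Call a quantity *negligible* if it is $O((\log B)^{-A})$ for every $A$, uniformly in the other variables. A sum of $O(k)$ negligible quantities is negligible.

By dyadic decomposition, it suffices to show that $X^{-1}\#(\mathcal E\cap(X,2X])$ is negligible for all $X>0$. The set $\mathcal E\cap(X,2X]$ is empty when $X\le B/2$, so in both steps below we may assume $X>B/2$.

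Let $s(N)$ be the number of nonzero letters in the word of $N$ of length $k$. We have $|Y_k|\ll q^k$ and $(pq)^k=B^{o(1)}$. Hence (1) gives

$$
\tfrac12\,q^{s(N)}p^{-k}N\le T^kN\le2\,q^{s(N)}p^{-k}N\qquad(N>B).
\tag{7}
$$

Since $p^k\le X$, Lemma 1 also gives, for any set $I$ of integers,

$$
\#\{N\in(X,2X]:s(N)\in I\}\le2X\,\mathbb P(S_k\in I).
\tag{8}
$$

### Step 1: $w(\mathcal E\cap(X,2X])$ is negligible

Call $N>B$ *bad* if $T^kN>N/2$. By (7), a bad $N$ has $q^{s(N)}p^{-k}>1/4$. So by (8), (2) and Markov's inequality, $(X,2X]$ contains $O(\lambda^kX)$ bad integers. Apply (6) with $m=\lfloor\sqrt k\rfloor$ and use $f_m\le q^m$. The bad integers in $(X,2X]$ then have total weight

$$
O(q^m\lambda^k+m^{-A}).
$$

Thus the bad integers in any dyadic interval have negligible weight.

If $\mathcal F\subset\mathcal E$ is finite, then $T\mathcal F\subset\mathcal E\subset(B,\infty)$, and so

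$$
w(\mathcal F)\le w\big(T^{-1}(T\mathcal F)\big)\le w(T\mathcal F)+\varepsilon_B .
$$

Iterate this $k$ times, starting from $\mathcal F=\{N\in\mathcal E:N\le2X,\ T^kN\le X\}$. We obtain

$$
w(\mathcal F)\le w(\mathcal E\cap[1,X])+k\varepsilon_B .
$$

An element $N$ of $\mathcal E\cap[1,2X]$ outside $\mathcal F$ has $T^kN>X\ge N/2$. It is therefore bad, and by (7) it exceeds $q^{-k}X$. Such elements lie in $O(k)$ dyadic intervals, so their total weight is negligible. By Lemma 6, $k\varepsilon_B$ is negligible too. Hence

$$
w(\mathcal E\cap[1,2X])\le w(\mathcal E\cap[1,X])+\text{a negligible quantity},
$$

which proves Step 1.

### Step 2: removing the weight

Since $\mathbb ES_k\ge k/2$, Hoeffding's inequality gives $\mathbb P(S_k<k/3)\le e^{-k/18}$. By (8), we may discard the integers $N$ with $s(N)<k/3$.

Fix $s$ with $k/3\le s\le k$. For a given $M$, consider the integers $N$ with $s(N)=s$ and $T^kN=M$. They have distinct words, because each map (1) is injective. If $(J_1,\dots,J_k)$ is one of these words, then $Y\equiv Y_k\equiv M\pmod{q^s}$, by (4) and (1). The number of these $N$ is therefore at most

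$$
p^k\,\mathbb P(Y\equiv M\bmod q^s)=p^kq^{-s}f_s(M).
$$

Put $X_s=q^sp^{-k}X$, so that $X_s\ge q^s$. If $N\in\mathcal E\cap(X,2X]$ and $s(N)=s$, then (7) shows that $T^kN$ lies in

$$
\mathcal E_s=\mathcal E\cap(X_s/2,\,4X_s].
$$

Using (6) in the last step, we get

$$
\frac1X\,\#\{N\in\mathcal E\cap(X,2X]:s(N)=s\}
\le\sum_{M\in\mathcal E_s}\frac{f_s(M)}{X_s}
\le4\sum_{M\in\mathcal E_s}\frac{f_s(M)}{M}
\le4w(\mathcal E_s)+O(s^{-A}).
$$

The first term on the right is negligible by Step 1, applied to three dyadic intervals. The second is negligible because $s\ge k/3$. Summing over the at most $k$ values of $s$ proves Theorem B, and with it Theorem A. ∎

## References

[GGM] F. Gonçalves, R. Greenfeld and J. Madrid, *Generalized Collatz maps with almost bounded orbits*, Indiana Univ. Math. J. (2025); arXiv:2111.06170. Numbering follows the arXiv version.

[I] M. Inselmann, *An approximation of the Collatz map and a lower bound for the average total stopping time*, arXiv:2402.03276.

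[K] I. Korec, *A density estimate for the $3x+1$ problem*, Math. Slovaca 44 (1994), 85–89.

[M] Mazur, *Natural-density almost-bounded Collatz orbits in logarithmic time*, preprint, July 2026, as cited in [PT].

[N] Nashida, *A power-saving bound, uniform in the endpoint, for Collatz orbits that stay above a fixed barrier*, preprint, September 2026, as cited in [PT].

[PT] A. Petojević and S. Tamura, *Coalescence of orbits, natural density of invariant sets and primes for Collatz-type maps*, arXiv:2611.39424.

[SO] M. Siegel and R. O'Dwyer, *Almost-boundedness of Collatz-type maps on number rings via Archimedean methods*, arXiv:2609.33018.

[T] T. Tao, *Almost all orbits of the Collatz map attain almost bounded values*, Forum Math. Pi 10 (2022), e12.

[Te] R. Terras, *A stopping time problem on the positive integers*, Acta Arith. 30 (1976), 241–252.
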